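\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}

\title[Rigidity beyond the K\"ahler setting]{Topological rigidity of singular
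locally symmetric varieties beyond the K\"ahler setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Kebekus and Peternell gave a topological characterization of singular
quotients of irreducible bounded symmetric domains among normal projective
varieties.  We replace projectivity by a much weaker assumption: it suffices
that the space be covered by a compact family of curves, of surfaces, or of
K\"ahler manifolds, with arbitrary parameter space.  This includes all spaces of
algebraic codimension at most two and all threefolds that are not simple.  Ball
quotients with $E_8$-singularities in codimension two require an assumption on
the homeomorphism, which the earlier proof also needs.  For torus quotients, we
remove the klt hypothesis and find the optimal bound on the algebraic dimension.
\end{abstract}

\maketitle
\tableofcontents

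\section{Introduction}

\subsection{Strong rigidity for K\"ahler manifolds}

Let $X$ be a compact complex manifold whose universal cover is an irreducible
bounded symmetric domain of dimension $n\ge 2$.  Among K\"ahler manifolds, $X$
is determined up to conjugation by its homotopy type.  This follows from a
theorem of Siu, \cite[Thm.~6]{Siu80} and \cite{Siu81}.

\begin{thm}[Siu's rigidity theorem]\label{thm:siu}
  Every continuous map of non-zero degree from an $n$-dimensional compact
  K\"ahler manifold to $X$ is homotopic to a holomorphic or
  conjugate-holomorphic map. \qed
\end{thm}

For $n\ge 3$, it does not seem to be known whether the manifold underlying $X$
can carry a non-K\"ahler complex structure.  Jost and Yau \cite{JY93} extended
Siu's argument to manifolds with a Hermitian metric that satisfies
$\partial\bar\partial\omega^{n-2}=0$.  For tori, rigidity holds in Fujiki's
class $\sC$, that is, for manifolds bimeromorphic to K\"ahler manifolds
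\cite{Cat02, COP10}.  It fails in general, by examples of Blanchard and Sommese
\cite{Som75}.

\subsection{Spaces with singularities}

Quotients by groups that act freely in codimension one appear as the equality
cases of Miyaoka-Yau inequalities for klt varieties.  Greb, Kebekus and
Peternell studied their topological rigidity.  Their main theorem
\cite[Thm.~1.3]{GKP} states that a normal \emph{projective} variety homeomorphic
to a singular quotient $X$ of an irreducible bounded symmetric domain of
dimension $\ge 2$ is isomorphic to $X$ or to its conjugate.  They also
characterize singular torus quotients among \emph{klt} spaces in class $\sC$,
\cite[Thm.~1.4]{GKP}; see \cite{Cat24} for a version for orbifolds.

\subsection{Main results of this paper}

We prove rigidity without assuming any special metric on the space or on its
modifications.  Call a compact covering family \emph{tame} if its members are
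surfaces, K\"ahler or not, or if its very general member is in class $\sC$; see
Definition~\ref{def:family}.  Every family of curves is tame.  Call $X$
\emph{icosahedral} if $n\ge 3$ and if $X$ has singularities of transversal type
$E_8$ in codimension two.  This can only happen for ball quotients.

\begin{thm}[Rigidity without K\"ahler metrics, see Theorem~\ref{thm:main}]\label{thm:intro}
  Let $X$ be a singular quotient of an irreducible bounded symmetric domain of
  dimension $n\ge 2$, and let $f:M\to X$ be a homeomorphism from a normal
  compact complex space.  If $X$ is icosahedral, assume that
  $f(M_\reg)\subseteq X_\reg$.  Then $M$ is biholomorphic or
  conjugate-biholomorphic to $X$ if and only if $M$ has a tame covering family.
\end{thm}

The theorem applies to all spaces in class $\sC$, to all spaces of algebraic
dimension $a(M)\ge n-2$, and to all threefolds that are not simple.  In
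dimension three, a single non-constant meromorphic function is thus enough.  To
our knowledge, this is new even when $M$ and $X$ are smooth.  The main step is
the following criterion.

\begin{thm}[Algebraicity, see Theorem~\ref{thm:alg}]
  Let $M$ be a compact complex manifold with a map of non-zero degree to a
  closed, locally irreducible, locally symmetric space of non-compact type.  If
  $M$ has a tame covering family, then $M$ is Moishezon.
\end{thm}

For torus quotients, no assumption on the singularities is needed.

\begin{thm}[Torus quotients, see Theorem~\ref{thm:torus}]
  Let $M$ be a normal compact complex space that is homeomorphic to an
  $n$-dimensional singular torus quotient.  If $M$ is in class $\sC$ or if
  $a(M)\ge n-1$, then $M$ is a singular torus quotient.  The bound $n-1$ is
  optimal for every $n\ge 3$.
\end{thm}

The assumption on $f$ in the icosahedral case is absent from
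\cite[Thm.~1.3]{GKP}, but the proof given there depends on it.  That proof uses
that a quotient singularity is never a topological manifold,
\cite[Sect.~2.3]{GKP}.  Example~\ref{ex:ico} shows that this fails for certain
ball quotients, and Lemma~\ref{lem:ico} shows that it fails only in the
icosahedral case.  We do not decide whether the assumption on $f$ or the
covering family can be dropped; see Question~\ref{q:open}.

\section{Rigidity for singular quotients of symmetric domains}

Complex spaces in this paper are reduced and irreducible, and manifolds are
connected.  A \emph{fibration} is a surjective holomorphic map with connected
fibres between compact complex manifolds.  Every meromorphic map between compact
complex spaces has an \emph{associated fibration}, obtained by resolving
indeterminacies, taking the Stein factorization and resolving singularities.

\begin{defn}[Singular quotients]
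  A \emph{singular quotient} of a bounded symmetric domain $\Omega$ is a space
  $X=\what X/H$, where $\what X$ is a compact manifold with universal cover
  $\Omega$ and $H$ is a finite group of automorphisms that acts freely in
  codimension one.  If $\what X$ is instead a complex torus, $X$ is a
  \emph{singular torus quotient}.

  We call $X$ \emph{icosahedral} if $n=\dim X\ge 3$ and if some isotropy group
  acts on the tangent space of $\what X$ as the binary icosahedral group
  $I\subset \mathrm{SU}(2)$ acts on $\bC^2\oplus\bC^{n-2}$, trivially on the
  second summand.
\end{defn}

Up to taking Galois closures, the first two notions are those of \cite{GKP}.
The singular points of $X$ are the images of the points with non-trivial
isotropy.

\begin{defn}[Covering families]\label{def:family}
  A \emph{covering family} of a compact complex space $M$ is a diagram of
  holomorphic maps
  \[
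    B\xleftarrow{\ q\ } Z\xrightarrow{\ p\ } M,
  \]
  where $q$ is a fibration and where $p$ is surjective and non-constant on the
  general fibre of $q$.  Its \emph{members} are the smooth fibres of $q$.  The
  family is \emph{tame} if the members are surfaces, or if the very general
  member is in class $\sC$.  The space $M$ is \emph{simple} if the general member
  of every covering family maps onto $M$.
\end{defn}

The compact manifold $B$ is arbitrary.  It may be a point, and $\dim Z$ may
exceed $\dim M$.

\begin{rem}[Pull-back of tame families]\label{rem:pull}
  Let $M'\to M$ be a surjective, generically finite map of compact complex
  spaces.  A tame covering family of $M$ induces one of $M'$.  To see this, take
  a component of $Z\times_M M'$ that dominates both factors, and take the
  fibration associated with its map to $B$.  The general members of the new
  family are generically finite over those of the old one, and class $\sC$ is
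  stable under generically finite covers, \cite[Sect.~4]{Fuj78}.
\end{rem}

\begin{thm}[Rigidity without K\"ahler metrics]\label{thm:main}
  Let $X$ be a singular quotient of an irreducible bounded symmetric domain of
  dimension $n\ge 2$.  Let $M$ be a normal compact complex space with a tame
  covering family, and let $f:M\to X$ be a homeomorphism.  If $X$ is
  icosahedral, assume that $f(M_\reg)\subseteq X_\reg$.  Then $M$ is
  biholomorphic or conjugate-biholomorphic to $X$.  If $X$ is smooth, it
  suffices that $f$ be a homotopy equivalence.
\end{thm}

The proof is given in Sections~\ref{sec:prep}--\ref{sec:general}.  We first list
cases where a tame family exists automatically.  Since $X$ is projective, the
first case also gives the converse implication in Theorem~\ref{thm:intro}.

\begin{cor}[Special cases]
  In Theorem~\ref{thm:main}, the existence of a tame covering family can be
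  replaced by any of the following assumptions.
  \begin{enumerate}
    \item The space $M$ is in class $\sC$.
    \item There is a dominant meromorphic map from $M$ to a compact complex
      space of dimension $n-1$ or $n-2$.
    \item We have $a(M)\ge n-2$.
    \item We have $n=3$, and $M$ is not simple.
  \end{enumerate}
\end{cor}
\begin{proof}
  In (1), let $Z$ be a resolution and $B$ a point.  In (2), use the associated
  fibration.  In (3), either $M$ is Moishezon or (2) applies to the algebraic
  reduction.  In (4), take a family whose general member does not map onto $M$,
  and replace $Z$ by a resolution of its image in $B\times M$.  The members are
  then curves or surfaces.
\end{proof}

The following two cases remain open.

\begin{question}\label{q:open}
  Does Theorem~\ref{thm:main} hold for spaces without tame covering family, for
  instance for simple threefolds outside of class $\sC$?  In the icosahedral
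  case, does it hold for arbitrary homeomorphisms?
\end{question}

\subsection{Preparation for the proof of Theorem~\ref{thm:main}}
\label{sec:prep}

We begin by determining when the singularities of $X$ are topologically visible.
The first item below also follows from Lange's classification \cite{Lan19} of
the linear quotients that are manifolds.

\begin{lem}[Topologically smooth singular points]\label{lem:ico}
  Let $X=\what X/H$ be a singular quotient of an irreducible bounded symmetric
  domain $\Omega$, or a singular torus quotient.
  \begin{enumerate}
    \item If an open subset of $X$ is a topological manifold and meets
      $X_\sing$, then $X$ is icosahedral.
    \item If $X$ is icosahedral, then the universal cover of $\what X$ is the
      ball.
  \end{enumerate}
  In particular, if $X$ is not icosahedral, then every homeomorphism $M\to X$
  from a complex space maps $M_\reg$ into $X_\reg$.
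\end{lem}
\begin{proof}
  (1) Over the given open set, choose a point of $\what X$ whose isotropy group
  $H_0$ is non-trivial and of minimal order.  Linearize the action and write the
  tangent space as $V\oplus\bC^{n-c}$, where the second summand is the fixed
  space and $c=\dim V\ge2$.  By minimality, $H_0$ acts freely on
  $V\setminus\{0\}$.  Up to a shift, the local homology of $X$ at the image
  point is the reduced homology of $\Sigma=S^{2c-1}/H_0$.  So $\Sigma$ is a
  homology sphere, and $H_0$ is perfect.  By Zassenhaus' theorem
  \cite[Sect.~6.2]{Wolf}, the only non-trivial perfect finite group with a free
  linear action on a sphere is $I$.  If $c\ge3$, then
  $H_3(\Sigma,\bZ)=H_3(I,\bZ)=\bZ/120$, which is absurd.  Hence $c=2$.  Finally,
  $\bC^2/I$ has non-trivial local fundamental group and is not a manifold, so
  $n\ge3$.

  (2) An element of order five in $I$ has real trace
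  $2(\zeta+\zeta^{-1})+2(n-2)$ on $T=\bC^2\oplus\bC^{n-2}$, where $\zeta$ is a
  primitive fifth root of unity.  It therefore preserves no lattice, and
  $\what X$ is not a torus.

  As an $\mathrm{SU}(2)$-module, the space of $4$-tensors on $T$ involves only
  the representations $\mathrm{Sym}^k\bC^2$ with $k\le4$.  The group $I$ has no
  invariants in $\mathrm{Sym}^k\bC^2$ for $0<k<12$.  The curvature tensor of
  $\Omega$ is thus $\mathrm{SU}(2)$-invariant, and $\mathrm{SU}(2)$ lies in the
  connected isotropy group $K$ of $\Omega$.  Since $K$ acts irreducibly on $T$,
  the closed orbit $C\subseteq\bP(T)$ of $K_\bC$ is smooth, spans $\bP(T)$, and
  is a single $K$-orbit.  It is invariant under a group of transvections
  $x\mapsto x+t\ell(x)v$ in $\mathrm{SL}_2(\bC)\subseteq K_\bC$.  Hence $C$ is a
  cone with vertex $[v]$.  A smooth cone is linear, so $C=\bP(T)$.  The
  holomorphic sectional curvature is therefore constant, and $\Omega$ is the
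  ball.
\end{proof}

\begin{example}[Icosahedral ball quotients]\label{ex:ico}
  Let $n\ge3$ and $k=\bQ(e^{2\pi i/5})$.  Klein's matrices realize $I$ in
  $\mathrm{SU}(2)\cap\mathrm{SL}_2(k)$.  Acting on the first two coordinates,
  $I$ preserves the form
  \[
    |z_1|^2+\dots+|z_n|^2+\tfrac{1-\sqrt5}{2}\,|z_{n+1}|^2
  \]
  and some $\sO_k$-lattice in $k^{n+1}$.  The Galois conjugate form is definite,
  so the unitary group of the lattice is discrete and cocompact in
  $\mathrm{U}(n,1)$.  Let $\Gamma(m)$ be its principal congruence subgroup of
  level $m\gg0$, which is torsion-free, and set $\Gamma=I\cdot\Gamma(m)$.
  Elements of finite order have only finitely many possible characteristic
  polynomials, and these are distinct modulo $m$.  Every element of finite order
  in $\Gamma$ therefore has eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, and no
  eigenspace of dimension $n$.  So $X=\bB^n/\Gamma$ is a singular ball quotient.

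  The subgroup $I\subset\Gamma$ is maximal among finite subgroups.  Along the
  image of $\{z_1=z_2=0\}$, the variety $X$ is thus locally isomorphic to
  $(\bC^2/I)\times\bC^{n-2}$.  By the double suspension theorem of Edwards and
  Cannon \cite{Can79}, it is a topological manifold near these singular points.
\end{example}

The next lemma is a variant of the construction in \cite[Sect.~2.3]{GKP}.

\begin{lem}[Transport of covers]\label{lem:cover}
  Let $X=\what X/H$ be as in Lemma~\ref{lem:ico}.  Let $M$ be a normal complex
  space and $f:M\to X$ a homeomorphism with $f(M_\reg)\subseteq X_\reg$.  Then
  the topological fibre product $\what M=M\times_X\what X$ has a normal complex
  structure for which $H$ acts holomorphically and freely in codimension one,
  with quotient $M$.
\end{lem}
\begin{proof}
  Over $M_\reg$, the map $\what M\to M$ is a finite unbranched covering.  By
  Grauert-Remmert \cite{GR58}, this covering extends to a finite holomorphic map
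  $M'\to M$ with $M'$ normal.  In both $M'$ and $\what M$, the preimage of
  $M_\sing$ is nowhere dense and disconnects no connected open set.  For $M'$,
  this follows from normality.  For the topological $2n$-manifold $\what M$, it
  holds because the preimage has topological dimension at most $2n-4$.  Both
  spaces are thus completions of the same covering in the sense of Fox, and they
  agree by uniqueness of completions \cite{Fox57}.  The remaining assertions
  follow from normality and Riemann's extension theorem.
\end{proof}

\begin{lem}[Bimeromorphic homotopy equivalences]\label{lem:iso}
  Let $\varphi:M\to Y$ be a holomorphic map from a normal compact complex space
  to a compact complex manifold.  If $\varphi$ is a homotopy equivalence, then
  it is biholomorphic.
\end{lem}
\begin{proof}
  Comparing top homology groups, we see that $\dim M=\dim Y$ and that $\varphi$
  has degree one.  So $\varphi$ is bimeromorphic.  Let $A\subset Y$ be the set
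  of points with positive-dimensional fibre, and set $E=\varphi^{-1}(A)$.  By
  Zariski's Main Theorem, $M\setminus E\to Y\setminus A$ is biholomorphic, so
  $H_*(M,E)\cong H_*(Y,A)$.  The five lemma gives $H_*(E)\cong H_*(A)$.  If $E$
  were non-empty, of dimension $e$, we would have $e>\dim A$ and hence
  $H_{2e}(E)\neq0=H_{2e}(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} if $X$ is smooth}
\label{sec:smooth}

Let $f:M\to X$ be a homotopy equivalence.  Then $\dim M=n$, and for any
resolution $\pi:\wtilde M\to M$ the map $f\circ\pi$ has degree $\pm1$.  By
Remark~\ref{rem:pull} and Theorem~\ref{thm:alg} below, $\wtilde M$ is Moishezon.
We may therefore choose it to be projective.  After conjugating $X$ if
necessary, Theorem~\ref{thm:siu} gives a holomorphic map $\psi:\wtilde M\to X$
homotopic to $f\circ\pi$.

For every curve $C$ in a fibre of $\pi$ we have $\psi_*[C]=f_*\pi_*[C]=0$, so
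$\psi$ contracts $C$.  The fibres of $\pi$ are connected and projective, and $M$
is normal.  Hence $\psi=\varphi\circ\pi$ for a holomorphic map $\varphi:M\to X$.
Since $\pi$ is surjective on fundamental groups and $X$ is aspherical, $\varphi$
is homotopic to $f$.  By Lemma~\ref{lem:iso}, it is biholomorphic. \qed

\subsection{Proof of Theorem~\ref{thm:main} in general}
\label{sec:general}

Write $X=\what X/H$.  Lemmas~\ref{lem:ico} and \ref{lem:cover} give a normal
space $\what M$ with $M=\what M/H$, and an equivariant homeomorphism $\what
f:\what M\to\what X$.  By Remark~\ref{rem:pull}, $\what M$ has a tame covering
family.  After conjugating $X$ if necessary, Section~\ref{sec:smooth} provides a
biholomorphic map $\varphi:\what M\to\what X$ homotopic to $\what f$.

For $\gamma\in H$, the automorphism $\gamma^{-1}\varphi\gamma\varphi^{-1}$ of
$\what X$ is homotopic to the identity.  It lifts to an isometry of $\Omega$
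with bounded displacement.  Since $\Omega$ has no Euclidean factor, this
isometry is the identity.  So $\varphi$ is equivariant and descends to a
biholomorphic map $M\to X$. \qed

\section{Algebraicity of manifolds that dominate locally symmetric spaces}

In this section, $\Omega$ denotes any irreducible Riemannian symmetric space of
non-compact type, and $N=\Omega/\Gamma$ a closed oriented manifold covered by
it.

\begin{thm}[Algebraicity]\label{thm:alg}
  Let $M$ be a compact complex manifold with $\dim_{\mathbb R}M=\dim N$, and let
  $g:M\to N$ be a continuous map of non-zero degree.  If $M$ has a tame covering
  family, then $M$ is Moishezon.
\end{thm}

Let $G$ be the identity component of the isometry group of $\Omega$.  It is a
simple Lie group with trivial centre.  By Remark~\ref{rem:pull}, we may pass to
finite covers, and we assume throughout that $\Gamma\subset G$.  The group
$\Gamma$ is torsion-free, and its subgroups of finite index are Zariski dense by
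Borel's density theorem.  We use two standard facts about a Zariski dense
subgroup of $G$.
\begin{itemize}
  \item Every non-trivial subgroup of $G$ that it normalizes is Zariski dense.
  \item It has trivial centralizer and fixes no point of the visual boundary
    $\partial\Omega$.
\end{itemize}

\subsection{Preparation: fibrations and fundamental groups}

The fundamental group of a compact complex manifold is a bimeromorphic
invariant, and is a quotient of the fundamental group of any dense Zariski open
subset.  A surjective holomorphic map between compact manifolds induces a map of
fundamental groups whose image has finite index.

\begin{notation}
  For a fibration $q:Z\to B$, let $B^\circ\subseteq B$ be the set of regular
  values.  We write $K(q)\subseteq\pi_1(Z)$ for the image of the fundamental
  group of a smooth fibre.  Since $q$ is a differentiable fibre bundle over
  $B^\circ$, this subgroup is normal and independent of the fibre.  It does not
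  change under modifications of $Z$ and $B$.
\end{notation}

The following lemma is well known; compare \cite[Sect.~2.2]{CCE15}.

\begin{lem}[Descent]\label{lem:descent}
  Let $q:Z\to B$ be a fibration and $\rho$ a homomorphism from $\pi_1(Z)$ to a
  torsion-free group.  If $\rho$ is trivial on $K(q)$, then it factors via
  $\pi_1(B)$.
\end{lem}
\begin{proof}
  Over $B^\circ$, the homomorphism factors via $\pi_1(B^\circ)$.  The kernel of
  $\pi_1(B^\circ)\to\pi_1(B)$ is normally generated by small loops $\gamma$
  around the divisors in $B\setminus B^\circ$.  Choose a divisor in $Z$ that
  dominates such a divisor, and a small transversal disc at a general point.
  Its boundary is contractible in $Z$ and maps to a conjugate of a positive
  power of $\gamma$.  The image of $\gamma$ has therefore finite order, and is
  trivial.
\end{proof}

The next argument is modelled on Campana's construction of the
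$\Gamma$-reduction \cite{Cam94}.  Compactness of $B$ takes the place of the
K\"ahler assumption.

\begin{prop}[Members of covering families]\label{prop:large}
  Let $g:M\to N$ be a map of non-zero degree, as in Theorem~\ref{thm:alg}.  For
  every covering family $B\xleftarrow{q}Z\xrightarrow{p}M$, tame or not, the
  group $(g\circ p)_*K(q)$ is non-trivial.
\end{prop}
\begin{proof}
  Assume that it is trivial.  By Lemma~\ref{lem:descent}, $(g\circ p)_*$ factors
  via $\pi_1(B)$.  Let $\wtilde M$, $\wtilde Z$ and $\wtilde B$ be the
  associated, possibly disconnected, Galois coverings with group $\Gamma$.  Then
  $\wtilde Z=Z\times_M\wtilde M=Z\times_B\wtilde B$, and the projections
  $\wtilde p$ and $\wtilde q$ are proper.

  Flatten the image of $Z$ in $B\times M$ over $B$, \cite{Hir75}.  This gives a
  family of positive-dimensional cycles that covers $M$, has compact irreducible
  parameter space and has irreducible general member.  Each cycle lies in a set
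  of the form $p(q^{-1}(b))$.  For any such family on a normal compact complex
  space, Campana's quotient theorem, \cite{Cam81} and \cite[Thm.~1.1]{Cam04},
  gives an almost holomorphic map $M\dashrightarrow Q$ whose very general fibre
  $F$ is an equivalence class for the relation of being connected by a chain of
  cycles from the family.  In particular, $F$ is a compact manifold of positive
  dimension.

  Choose a point $\wtilde x\in\wtilde M$ over $F$ and define compact analytic
  subsets of $\wtilde M$ by
  \[
    E_0=\{\wtilde x\},\qquad
    E_{k+1}=\wtilde p\Bigl(\wtilde q^{\,-1}\bigl(\wtilde q(\wtilde p^{\,-1}(E_k))\bigr)\Bigr).
  \]
  Their images cover $F$.  Hence one of them meets the preimage of $F$ in a set
  of dimension $\dim F$, and so contains a connected component of that preimage.
  This component is compact.  The group $g_*\pi_1(F)$ is therefore finite, hence
  trivial.  Apply Lemma~\ref{lem:descent} to the fibration $M'\to Q'$ associated
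  with $M\dashrightarrow Q$.  Since $N$ is aspherical, the map $M'\to N$ factors
  via $Q'$ up to homotopy.  As $\dim Q'<\dim M$, it has degree zero, a
  contradiction.
\end{proof}

The following proposition lets us dispense with assumptions on $B$.  It rests on
the familiar principle that the moduli of a projective family are algebraic,
which we apply to pointed fibres.

\begin{prop}[Projective fibrations over arbitrary bases]\label{prop:commute}
  Let $q:Y\to B$ be a fibration that is bimeromorphic over $B$ to a projective
  morphism.  Then, after a modification of $Y$, there is a fibration $r:Y\to R$
  onto a projective manifold such that a subgroup of finite index in $K(r)$
  centralizes $K(q)$.
\end{prop}
\begin{proof}
  Since $B$ is compact, a bimeromorphic model of $Y$ embeds into $\bP(\sE)$ for
  a coherent sheaf $\sE$ on $B$.  After modifying $B$ and taking strict
  transforms \cite{Hir75}, we may assume that $\sE$ is locally free of rank
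  $e+1$ and that the model $Y_0\subseteq\bP(\sE)$ is flat over $B$.  Write $Y_b$
  for its fibres.  Let $U\subseteq Y_0$ be the union of their smooth loci.  By
  flatness, $U$ is a manifold and is dense and Zariski open in $Y_0$.  So
  $\pi_1(U)$ maps onto $\pi_1(Y)$.

  \subsubsection*{Step 1: Construction of $r$}
  Let $P\to Y_0$ be the principal $\mathrm{PGL}_{e+1}$-bundle of pairs
  $(y,\gamma)$, where $\gamma:\bP(\sE_{q(y)})\to\bP^e$ is a linear isomorphism.
  The map
  \[
    P\to\operatorname{Hilb}(\bP^e)\times\bP^e,\qquad
    (y,\gamma)\mapsto\bigl(\gamma(Y_{q(y)}),\gamma(y)\bigr)
  \]
  is holomorphic and equivariant.  Since $P$ is irreducible, the Zariski closure
  $V$ of its image is an irreducible, invariant projective variety.  By
  Rosenlicht's theorem \cite{Ros63}, a dense, open, invariant subset of $V$
  admits a morphism to a quasi-projective variety whose fibres are exactly the
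  orbits.  The composed map is invariant, so it descends to a meromorphic map
  from $Y_0$ to a projective variety.  On a dense Zariski open set
  $Y^\circ\subseteq U$, this map is holomorphic, and two points $y,y'\in
  Y^\circ$ have the same image if and only if the pointed schemes
  $(Y_{q(y)},y)$ and $(Y_{q(y')},y')$ are projectively equivalent.

  Let $r:Y\to R$ be the associated fibration.  Its base is generically finite
  over a projective variety and can be chosen projective.  Shrinking $Y^\circ$,
  we may view it as a subset of $Y$.

  \subsubsection*{Step 2: The groups commute}
  Let $y_0\in Y^\circ$ be a general point and $b_0=q(y_0)$.  Set
  \[
    W=Y^\circ\cap r^{-1}(r(y_0))\qquad\text{and}\qquad S=U\cap Y_{b_0}.
  \]
  The images of $\pi_1(W,y_0)$ and $\pi_1(S,y_0)$ in $\pi_1(Y)$ are $K(r)$ and
  $K(q)$, respectively.  Let $W'$ be the space of pairs $(y,\gamma)$, where
  $y\in W$ and where $\gamma:\bP(\sE_{b_0})\to\bP(\sE_{q(y)})$ is a linear
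  isomorphism that maps $(Y_{b_0},y_0)$ to $(Y_{q(y)},y)$.  Locally on $W$, the
  projection $W'\to W$ is the pull-back of an orbit map $\mathrm{PGL}_{e+1}\to
  \mathrm{PGL}_{e+1}/A$, where $A$ is the stabilizer of $(Y_{b_0},y_0)$.  It is
  thus a fibre bundle with fibre $A$.  The algebraic group $A$ has finitely many
  components, so the image of $\pi_1\bigl(W',(y_0,\mathrm{id})\bigr)$ has finite
  index in $\pi_1(W,y_0)$.  Now consider the continuous map
  \[
    W'\times S\to U,\qquad\bigl((y,\gamma),s\bigr)\mapsto\gamma(s).
  \]
  On $W'\times\{y_0\}$ it is the projection to $W$, and on
  $\{(y_0,\mathrm{id})\}\times S$ it is the inclusion of $S$.  The images of the
  fundamental groups of $W'$ and $S$ therefore commute in $\pi_1(U,y_0)$.
\end{proof}

\subsection{Preparation: members of tame families}

Tameness enters the proof only through the following statement.

\begin{prop}[Factorization via general type]\label{prop:member}
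  Let $F$ be a compact complex manifold that is a surface or is in class $\sC$.
  Let $\rho:\pi_1(F)\to\Gamma$ have Zariski dense image.  Then, after a
  modification of $F$, there is a fibration $s:F\to S$ onto a projective
  manifold of general type such that $\rho$ is trivial on $K(s)$.
\end{prop}

For non-K\"ahler surfaces, we adapt an argument of Carlson and Toledo
\cite{CT97}, which uses the Hermitian harmonic maps of Jost and Yau \cite{JY93}.
We include a proof of the existence result in the form that we need, since $N$
may have higher rank.  We write $\tau$ for the tension field.

\begin{lem}[Harmonic maps with drift]\label{lem:harmonic}
  Let $F$ be a closed Riemannian manifold with a vector field $V$, and let
  $h_0:F\to N$ be a smooth map such that $\rho=(h_0)_*$ has Zariski dense image.
  Then $h_0$ is homotopic to a smooth map $h$ with $\tau(h)+dh(V)=0$.
\end{lem}
\begin{proof}
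  Consider the set of $t\in[0,1]$ for which $\tau(h)+t\,dh(V)=0$ has a solution
  homotopic to $h_0$.  It contains $0$ by Eells-Sampson \cite{ES64}.  We show
  that it is open and closed.  Set $L_t=\Delta+tV$, and write $\wtilde h:\wtilde
  F\to\Omega$ for a $\rho$-equivariant lift of $h$ to the universal cover.

  \subsubsection*{Step 1: Openness}
  The linearized operator at a solution is elliptic of index zero, so it
  suffices to show that it is injective.  A section $\xi$ of $h^*TN$ in its
  kernel satisfies
  \[
    \tfrac12L_t|\xi|^2=|\nabla\xi|^2-\textstyle\sum_i
    \bigl\langle R(\xi,dh(e_i))dh(e_i),\xi\bigr\rangle\ge0,
  \]
  where $(e_i)$ is an orthonormal frame.  By the maximum principle and
  non-positivity of the curvature, $\xi$ is parallel and $R(dh(e_i),\xi)\xi=0$
  for all $i$.  Suppose that $\xi\ne0$, and consider the rays
  $\lambda\mapsto\exp_{\wtilde h(x)}(\lambda\xi(x))$ for $x\in\wtilde F$.  Since
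  $R$ is parallel, the Jacobi fields obtained by varying $x$ are parallel.  All
  these rays thus have the same end point in $\partial\Omega$.  This point is
  fixed by the image of $\rho$, a contradiction.

  \subsubsection*{Step 2: Closedness}
  By elliptic regularity, it suffices to bound $\Lambda=\sup|dh|$ uniformly for
  all solutions.  Constants $C$ below are independent of $t$ and $h$.  The
  function $u=d(\wtilde h,\wtilde h_0)$ descends to $F$.  As $\Omega$ has
  non-positive curvature, $\frac12d^2$ is smooth on $\Omega\times\Omega$, and
  its Hessian at a tangent vector $(v,w)$ is at least
  $(|v|-|w|)^2\ge\frac12|v|^2-|w|^2$.  The chain rule and the Bochner formula
  give
  \begin{equation}\label{eq:bochner}
    L_t\bigl(\tfrac12u^2\bigr)\ge\tfrac12|dh|^2-C(1+u)
    \qquad\text{and}\qquad L_t|dh|^2\ge-C|dh|^2.
  \end{equation}
  The kernel of the adjoint of $L_t$ is spanned by a positive function of
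  integral one, which depends continuously on $t$.  Integrating the first
  inequality of \eqref{eq:bochner} against it gives $\int|dh|^2\le C(1+\sup u)$.
  The second inequality and the mean value inequality \cite[Thm.~9.20]{GT} give
  $\Lambda^2\le C\int|dh|^2$.  Hence
  \begin{equation}\label{eq:gradient}
    \Lambda^2\le C(1+\sup u).
  \end{equation}

  Fix generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(F)$ and a point
  $x_0\in\wtilde F$.  The function $\delta(y)=\max_jd(y,\rho(\gamma_j)y)$ is
  convex on $\Omega$.  Its sublevel sets are bounded, since an unbounded one
  would contain a ray whose end point is fixed by the image of $\rho$.  By
  convexity, $d(y,\wtilde h_0(x_0))\le C(1+\delta(y))$ for all $y$.  Since
  $\delta(\wtilde h(x_0))\le C\Lambda$, and since $u$ has Lipschitz constant at
  most $\Lambda+C$, we find $\sup u\le C(1+\Lambda)$.  Together with
  \eqref{eq:gradient}, this bounds $\Lambda$.
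\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:member}]
  If $F$ is in class $\sC$, we may assume that it is K\"ahler.  We then apply
  the following theorem of Zuo \cite{Zuo96} and Campana-Claudon-Eyssidieux
  \cite[Thm.~1]{CCE15} to $\mathrm{Ad}\circ\rho$.  If a linear representation of
  the fundamental group of a compact K\"ahler manifold has torsion-free image
  and semisimple Zariski closure, then its Shafarevich variety is projective of
  general type, and the representation factors via a smooth model of it.

  Now let $F$ be a non-K\"ahler surface, and choose a Hermitian metric $\omega$.
  Up to a constant factor, the operator
  $h\mapsto\operatorname{tr}_\omega\nabla''\partial h$ has the form
  $\tau(h)+dh(V)$.  By Lemma~\ref{lem:harmonic}, $\rho$ is induced by a map
  $h:F\to N$ with $\operatorname{tr}_\omega\nabla''\partial h=0$.  Consider the
  semipositive form
  \[
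    \eta=i\,\textstyle\sum_{j,k}\langle\partial_jh,\partial_{\bar k}h\rangle\,
    dz_j\wedge d\bar z_k.
  \]
  The manifold $N$ has non-positive complex sectional curvature.  Up to a
  universal constant, the Siu-Sampson formula \cite{Sam86} therefore writes
  $i\partial\bar\partial\eta$ as the sum of $|\nabla''\partial h|^2\omega^2$ and
  a non-negative term.  By Stokes' theorem, $\nabla''\partial h=0$; compare
  \cite{JY93}.  Consequently, $h$ is real analytic and $\eta$ is closed.

  On a non-K\"ahler surface, the intersection form is negative definite on real
  classes of type $(1,1)$, \cite[Sects.~IV.2--3]{BHPV}.  Hence $\eta^2=0$.  At
  every point, the kernel of $dh$ thus contains a complex line, and $dh$ has
  real rank at most two.

  The map $h$ is not constant.  Suppose that its maximal rank is one.  On an
  open set, write $h=c\circ\phi$, where $c$ is a curve of unit speed and $\phi$
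  is a submersion.  The normal component of the equation shows that $c$ is a
  geodesic.  By analyticity, $\wtilde h$ maps $\wtilde F$ into a single geodesic
  of $\Omega$.  A subgroup of index at most two in the image of $\rho$ then
  fixes its end points, contradicting Zariski density.

  So $h$ has rank two somewhere, and $h(F)$ has positive two-dimensional
  Hausdorff measure.  By the Sard-Federer theorem, the image of the set where
  the rank is at most one has measure zero.  Infinitely many fibres of $h$
  therefore consist of points of rank two.  They are compact real surfaces with
  complex tangent spaces, hence complex curves.  A non-K\"ahler surface with
  infinitely many curves has algebraic dimension one, and its algebraic
  reduction is an elliptic fibration $s:F\to S$, \cite[Sects.~IV.8 and
  VI.5]{BHPV}.  The group $\rho(K(s))$ is Abelian and normal in a Zariski dense
  group, hence trivial.  By Lemma~\ref{lem:descent}, $\pi_1(S)$ is not Abelian.
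  The curve $S$ is thus of general type.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

\subsubsection*{Step 1: Setup}
Let $B\xleftarrow{q}Z\xrightarrow{p}M$ be a tame covering family, and set
$\rho=(g\circ p)_*$.  As $g$ has non-zero degree and $p$ is surjective, the
image of $\rho$ has finite index in $\Gamma$.  Its normal subgroup $\rho(K(q))$
is non-trivial by Proposition~\ref{prop:large}, and therefore Zariski dense.

\subsubsection*{Step 2: Reduction to a projective fibration}
We use holomorphic tensors to carry out Proposition~\ref{prop:member} in
families, in the manner of the relative pluricanonical maps of
\cite[Sect.~12]{Ueno}.

\begin{claim}\label{claim:rel}
  After a modification of $Z$, the map $q$ is a composition of fibrations
  $Z\xrightarrow{\sigma}Y\xrightarrow{q_Y}B$, where $\rho$ is trivial on
  $K(\sigma)$ and $q_Y$ is bimeromorphic over $B$ to a projective morphism.
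\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:rel}]
  For $m\ge1$, the sheaf $\sE_m=q_*\bigl((\Omega^1_{Z/B})^{\otimes m}\bigr)$ is
  coherent.  Sending a general point of $Z$ to the kernel of the evaluation map
  $q^*\sE_m\to(\Omega^1_{Z/B})^{\otimes m}$ at that point defines a meromorphic
  map $\phi_m$ from $Z$ to a relative Grassmannian of $\sE_m$ over $B$.  Let
  $\sigma_m:Z_m\to Y_m$ be the associated fibration.  A space that is finite
  over the Grassmannian is projective over $B$.  Hence $Y_m\to B$ is a fibration
  that is bimeromorphic to a projective morphism.  Let $Z_m^\circ\subseteq Z$ be
  a dense Zariski open set on which the evaluation map has its generic rank,
  over which $Z_m\to Z$ is isomorphic, and which $\sigma_m$ maps to regular
  values.

  Choose a very general point $b\in B$.  The member $F=q^{-1}(b)$ is a surface
  or is in class $\sC$, and it meets every $Z_m^\circ$.  By Grauert's base
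  change theorem, every $\sE_m$ is locally free near $b$, with fibre
  $H^0\bigl(F,(\Omega^1_F)^{\otimes m}\bigr)$.  Step~1 and
  Proposition~\ref{prop:member} give a modification $F'\to F$ and a fibration
  $s:F'\to S$ with $\rho(K(s))=1$, where $S$ is of general type and has positive
  dimension.  Choose $k$ such that $|kK_S|$ is birational, and set $m=k\cdot\dim
  S$.  Sections of $kK_S$ pull back to elements of
  $H^0\bigl(F,(\Omega^1_F)^{\otimes m}\bigr)$.

  Let $F^\circ\subseteq F\cap Z_m^\circ$ be a dense Zariski open set over which
  $F'\to F$ is isomorphic, and which $s$ maps into an open set of regular values
  that is embedded by $|kK_S|$.  The pull-back of a section of $kK_S$ vanishes
  at $z\in F^\circ$ if and only if the section vanishes at $s(z)$.  So
  $\phi_m(z)$ determines $s(z)$.  If $\Phi$ is the fibre of $\sigma_m$ through a
  point of $F^\circ$, then $\Phi\cap F^\circ$ is dense and Zariski open in
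  $\Phi$ and lies in one smooth fibre of $s$.  Therefore $\rho$ is trivial on
  $K(\sigma_m)$.
\end{proof}

\subsubsection*{Step 3: Reduction to a projective base}
By Lemma~\ref{lem:descent}, $\rho$ is induced by a homomorphism
$\rho_Y:\pi_1(Y)\to\Gamma$.  The group $\rho_Y(K(q_Y))$ contains $\rho(K(q))$,
so it is Zariski dense and has trivial centralizer.  Let $r:Y\to R$ be the
fibration given by Proposition~\ref{prop:commute}.  Then $\rho_Y$ is trivial on
a subgroup of finite index in $K(r)$.  Since $\Gamma$ is torsion-free, it is
trivial on $K(r)$.  After a further modification of $Z$, we obtain a fibration
$r\circ\sigma:Z\to R$ such that $\rho$ is trivial on $K(r\circ\sigma)$.

\subsubsection*{Step 4: End of proof}
By Proposition~\ref{prop:large}, the diagram $R\leftarrow Z\to M$ is not a
covering family.  In other words, $p$ is constant on the general fibre of
$r\circ\sigma$.  It thus induces a dominant meromorphic map $R\dashrightarrow
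M$.  Since $R$ is projective, $M$ is Moishezon. \qed

\section{Topological characterization of torus quotients}

\begin{thm}[Spaces homeomorphic to torus quotients]\label{thm:torus}
  Let $M$ be a normal compact complex space that is homeomorphic to an
  $n$-dimensional singular torus quotient.  If $M$ is in class $\sC$ or if
  $a(M)\ge n-1$, then $M$ is a singular torus quotient.
\end{thm}

\begin{rem}[Optimality]
  The threefolds of Blanchard and Sommese are diffeomorphic to a torus, are
  fibred over an elliptic curve and have non-trivial canonical bundle; see
  \cite{Som75} and \cite[Sect.~1]{COP10}.  Their products with Abelian varieties
  show that $a(M)\ge n-2$ does not suffice for any $n\ge3$.  For manifolds with
  trivial canonical bundle, results related to Theorem~\ref{thm:torus} appear in
  \cite[Sect.~4]{COP10}.
\end{rem}

\subsection{Preparation for the proof of Theorem~\ref{thm:torus}}

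K\"ahler criteria for elliptic fibrations are studied in general by Nakayama
\cite{Nak02}.  The case that we need has a direct proof.

\begin{prop}[Algebraic codimension one]\label{prop:elliptic}
  Let $Z$ be an $n$-dimensional compact complex manifold with a map of non-zero
  degree to a real torus $T$ of dimension $2n$.  If $a(Z)\ge n-1$, then $Z$ is
  in class $\sC$.
\end{prop}
\begin{proof}
  We may assume that $a(Z)=n-1$ and that the algebraic reduction is a fibration
  $q:Z\to B$ with projective base.  Its smooth fibres $E$ are elliptic curves,
  \cite[Thm.~12.4]{Ueno}.

  \subsubsection*{Step 1: Cohomology}
  Lemma~\ref{lem:descent} gives an exact sequence
  \begin{equation}\label{eq:h1}
    0\to H^1(B,\bC)\to H^1(Z,\bC)\to H^1(E,\bC).
  \end{equation}
  The last map is surjective.  Otherwise, $2n-1$ elements of a basis of
  $H^1(T,\bC)$ would pull back to classes that come from $B$.  Their product
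  would vanish, contrary to the assumption on the degree.  So the monodromy of
  $q$ on $H^1(E,\bZ)$ is trivial.  The period map is then a holomorphic map from
  $B^\circ$ to the upper half plane, hence constant.  We may thus choose $a\in
  H^1(Z,\bC)$ whose restriction to every smooth fibre is the class of a non-zero
  holomorphic form.  Let $P\to Z$ be the flat principal $\bC$-bundle defined by
  $a$.  On every smooth fibre, $P$ has a holomorphic section, unique up to an
  additive constant.

  \subsubsection*{Step 2: Local sections of $P$}
  By flattening, we may modify $B$ and replace $Z$ by a normal modification such
  that all fibres of $q$ are curves.  We claim that every point of $B$ has a
  neighbourhood $U$ such that $P$ has a holomorphic section on $q^{-1}(U)$.

  For $U$ small, there is a hypersurface $D\subset q^{-1}(U)$, finite over $U$,
  that lies in an open set on which $P$ is trivial.  Fix a trivialization there.
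  Over a dense Zariski open set $U^\circ\subseteq U$, the map $q$ is locally a
  product and $D$ is \'etale.  On each fibre over $U^\circ$, take the section
  whose values on $D$ have sum zero.  This defines a holomorphic section $w$ on
  $q^{-1}(U^\circ)$.  By normality, it suffices to extend $w$ across the general
  point of each divisor in the complement.  Such a divisor dominates a divisor
  in $U$.

  Let $\Delta\subset U$ be a small disc with $\Delta\setminus\{0\}\subset
  U^\circ$.  The closure of $q^{-1}(\Delta\setminus\{0\})$ is an elliptic
  surface with trivial monodromy and constant period.  By Kodaira's
  classification of singular fibres \cite[Chapt.~V]{BHPV}, it becomes
  bimeromorphic to $E\times\Delta'$ after a finite base change
  $\Delta'\to\Delta$.  On a common resolution, $P$ therefore has a holomorphic
  section $w'$.  The difference $w'-w$ is the function on $\Delta'\setminus\{0\}$
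  given by the mean value of $w'$ on $D$, and this function is bounded.  So $w$
  is locally bounded on the surface.

  Near a general point of our divisor, choose coordinates in which
  $q(t,y,x)=(t^m,y)$ and the divisor is $\{t=0\}$.  We have just seen that
  $t\mapsto w(t,y,x)$ has a removable singularity for all $(y,x)$.  The negative
  Laurent coefficients of $w$ thus vanish, which proves the claim.

  \subsubsection*{Step 3: End of proof}
  Replace $Z$ by a resolution.  The local sections of Step~2 differ by
  holomorphic functions on the base, so the image of $a$ in $H^1(Z,\sO_Z)$ comes
  from $H^1(B,\sO_B)$.  Since $H^1(B,\bC)\to H^1(B,\sO_B)$ is surjective, we may
  change $a$ by a class from $B$ and assume that its image vanishes.  Then $a$
  is represented by a closed holomorphic form $\alpha$.  By \eqref{eq:h1}, the
  space $W=q^*H^0(B,\Omega^1_B)\oplus\bC\alpha$ satisfies
  $H^1(Z,\bC)=W\oplus\overline W$.  Integration of $W$ therefore defines a
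  holomorphic map to a compact complex torus $A$, and this map is non-constant
  on $E$.  So $Z$ is generically finite over a subvariety of the K\"ahler
  manifold $B\times A$, and is in class $\sC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus} if $M$ is homeomorphic to a torus}
\label{sec:torus}

By Proposition~\ref{prop:elliptic}, applied to a resolution, $M$ is in class
$\sC$.  We now follow Catanese \cite{Cat02}, with a quotient of the Albanese
torus taking the place of the assumption of rational singularities made in
\cite{GKP}.  A closely related statement is found in \cite{DJL17}.

Choose a resolution $\pi:Z\to M$ that is a projective morphism, with $Z$
K\"ahler.  Consider the normalizations $C$ of all curves in the fibres of $\pi$.
Let $A$ be the quotient of $\operatorname{Alb}(Z)$ by the subtorus generated by
the images of their Jacobians.  The map $Z\to A$ contracts these curves, and so
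factors via a holomorphic map $\varphi:M\to A$.

The subspace $H^1(A,\bQ)\subseteq H^1(Z,\bQ)$ consists of the classes that
vanish on all the curves $C$.  It therefore contains the image of the injective
map $\pi^*:H^1(M,\bQ)\to H^1(Z,\bQ)$, so $b_1(A)\ge 2n$.  On the other hand,
$\varphi_*:\bZ^{2n}=\pi_1(M)\to\pi_1(A)$ is surjective by construction.  Hence
$\varphi_*$ is bijective, and $\varphi$ is a homotopy equivalence.  By
Lemma~\ref{lem:iso}, $M\cong A$. \qed

\subsection{Proof of Theorem~\ref{thm:torus} in general}

By Lemma~\ref{lem:ico}, a singular torus quotient is never icosahedral.
Lemma~\ref{lem:cover} thus presents $M$ as $\what M/H$, where $H$ acts freely in
codimension one and $\what M$ is a normal space homeomorphic to a torus.  Both
hypotheses on $M$ pass to the finite cover $\what M$.  By
Section~\ref{sec:torus}, $\what M$ is a complex torus. \qed

\end{document}
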